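\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\G}{\Gamma}
\newcommand{\bd}{\partial}

\title{Ideal triangulations of 3--manifolds:\\ edge weights and spun normal surface theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kang and Rubinstein which finds the dimension of the space of spun and ordinary normal surfaces in an ideal triangulation and shows that the boundary map has image of finite index. For Klein bottle cusps the original statement is false, and we prove it with the correction found by Tillmann. Written in terms of edge weights, the compatibility equations fall apart into one cyclic system for each edge. They can then be solved by inspection, with any cocycle on the boundary as right-hand side, and both halves of the theorem follow at once. The last section finds the exact image of the integer boundary map and applies this to the figure--8 knot and the Gieseking manifold.
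\end{abstract}

\section{Introduction}

Spun normal surfaces were introduced by Thurston to represent surfaces with boundary in an ideal triangulation. They are recorded by their quadrilateral coordinates \cite{ka}, as in Tollefson's $Q$--theory \cite{to}. Suppose that the triangulation has $k$ tetrahedra and $c$ cusps, each a torus or a Klein bottle. The main theorem of Kang and Rubinstein \cite[Theorem 4.1]{kr} states that the space $\CW$ of formal spun and ordinary normal surfaces has dimension $2k+c$, that a natural boundary map takes $\CW$ onto $\R^{2c}$, and that the integer points of $\CW$ are taken onto a subgroup of finite index in $\Z^{2c}$.

This is correct when every cusp is a torus, whether or not the manifold is orientable. Otherwise it is false, as Tillmann \cite{ti} found. A Klein bottle adds nothing to the dimension of $\CW$ and only one to the rank of the boundary map; the Gieseking manifold of section 4 is the smallest counterexample. Theorem \ref{main} below is the original statement in the first case and the corrected statement in the second.

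The proof in \cite{kr} traps the dimension between two bounds. The lower bound comes from finding dependencies among the $Q$--matching equations, by a case analysis of the ideal vertices of a tetrahedron and, for non-orientable manifolds, a passage to the double cover. The upper bound comes from constructing a basis for the closed normal surfaces and identifying their span with the kernel of the boundary map. Surjectivity is deduced because the bounds agree. Tillmann extends this method to arbitrary vertex links. For orientable manifolds there is a second route, through Neumann's computation \cite{ne} of the homology of a chain complex built on the symplectic relations of Neumann and Zagier \cite{nz}. Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{ghhr} translate that computation into normal surface theory, and Dimofte and van der Veen \cite{dv} reprove it, modulo torsion, using branched double covers.

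Here we solve directly for a surface with prescribed boundary. We need no dependencies among the equations, no description of the kernel, and no orientations, covers or symplectic forms. No result of the papers above is used in the proof, but two of its ingredients are old. Edge weights, and the combination of two triangles and a negative quadrilateral used in section 2, appear in the construction of the canonical basis in \cite[section 2]{kr}. Reading the matching equations in a chain or cochain complex of the vertex links goes back to \cite[section 4]{kr} and \cite{ti}, and was developed by Gadgil and Kalelkar \cite{gk}. The step which we believe to be new is to apply edge weights to the \emph{inhomogeneous} compatibility equations.

Throughout, $M$ is the interior of a compact 3--manifold $N$ whose boundary consists of $c$ tori and Klein bottles, of which $c_0$ are tori. We fix an ideal triangulation $\G$ of $M$ with $k$ tetrahedra and $e$ edges. Self-identifications are allowed, so vertices and edges of a tetrahedron or face are always labelled before gluing. An edge of a tetrahedron, before gluing, is called a \emph{wedge}. There are $6k$ wedges, and those forming a given edge of $\G$ are arranged in a cycle around it.

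We recall the coordinates of Haken \cite{ha}. A tetrahedron $ABCD$ has four triangle coordinates such as $t_A$, counting the triangles which cut off $A$. It has three quadrilateral coordinates such as $q_{AB|CD}$, counting the quadrilaterals which separate $AB$ from $CD$. Together these form a vector $x=(t,q)\in\R^{4k}\oplus\R^{3k}$, whose entries may have either sign. In the face $ABC$, the disks of this tetrahedron leave $t_A+q_{AD|BC}$ normal arcs of the type cutting off $A$.

One triangle of each type gives the vertex linking surface $L\cong\bd N$. It has $4k$ triangles, $6k$ edges (one for each arc type) and $2e$ vertices (one for each end of an edge of $\G$). Since $\chi(L)=0$, we have $e=k$. Let
\[
C^0\xrightarrow{\ \delta\ }C^1\xrightarrow{\ \delta\ }C^2
\]
be the real cochain complex of the \emph{dual} cell structure on $L$. Then $C^0=\R^{4k}$ is the space of triangle coordinates. A 1--cochain assigns a number to each arc type together with a direction of crossing its face, and reversing the direction changes the sign. It is a cocycle when its values sum to zero as we walk around either end of any edge of $\G$. We write $Z^1$ for the space of cocycles.

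\begin{df}
The \emph{mismatch} of $x\in\R^{7k}$ is the cochain $m(x)\in C^1$ whose value on an arc type is the number of arcs of that type left by the disks on the far side of the face, minus the number left by the disks on the near side.
\end{df}

Haken's compatibility equations say that $m(x)=0$. Writing $m(q)$ for $m(0,q)$, the definition gives
\begin{equation}\label{split}
m(t,q)=\delta t+m(q).
\end{equation}

\section{Edge weights for normal surface theory}

In this section we solve the compatibility equations with a cocycle as right-hand side. This is the only substantial step in the proof of the main theorem.

\begin{thm}\label{solve}
For every $z\in Z^1$, the solutions of $m(x)=z$ form a non-empty affine space of dimension $k+e$. If $z$ has integer values, there is a solution with $2x\in\Z^{7k}$.
\end{thm}

\begin{proof}
The \emph{weight} of $x$ on the wedge $AB$ of a tetrahedron $ABCD$ is the number of disk corners on it,
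\[
w(AB)=(t_A+q_{AD|BC})+(t_B+q_{AC|BD}).
\]
We look in turn at a tetrahedron, a face and an edge.

\emph{In a tetrahedron, the weights are arbitrary.} The vector with $t_A=t_B=1$, $q_{AB|CD}=-1$ and all other coordinates zero has weight $2$ on $AB$ and weight $0$ on every other wedge. So the linear map $x\mapsto w$ from $\R^{7k}$ to $\R^{6k}$ is onto, and its kernel has dimension $k$. Moreover, any integer weights come from some $x$ with $2x\in\Z^{7k}$.

\emph{In a face, the weights determine the arcs.} Cross a face $ABC$ in either direction, and let $z_A,z_B,z_C$ be the values of $z$ on its three arc types. The two brackets in $w(AB)$ count the arcs in this face cutting off $A$ and $B$. So $w(AB)$ jumps by $m(x)_A+m(x)_B$ as we cross. Three numbers are determined by their pairwise sums. Hence $m(x)=z$ if and only if
\begin{equation}\label{jump}
w_{\mathrm{far}}(AB)-w_{\mathrm{near}}(AB)=z_A+z_B
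\end{equation}
for each of the three sides $AB$ of each face.

\emph{Around an edge, the jumps sum to zero.} Each equation \eqref{jump} involves only two consecutive wedges around one edge $E$ of $\G$. Let $w_1,\dots,w_d$ be the weights around $E$ in cyclic order. Let $a_i$ and $b_i$ be the values of $z$ at the two ends of $E$, as we cross from the $i$th wedge to the next. The equations at $E$ are
\[
w_{i+1}-w_i=a_i+b_i\qquad(i\in\Z/d\Z).
\]
Since $z$ is a cocycle, $\sum a_i=\sum b_i=0$. So we may choose $w_1$ freely, and there is then exactly one solution, which is integral if $w_1$ and $z$ are.

Thus the solutions $w$ of \eqref{jump} form an affine space of dimension $e$, with an integer point when $z$ is integral. Taking the preimage under $x\mapsto w$ proves the theorem.
\end{proof}

\noindent\textbf{Remark}\quad For $z=0$, the $k$ parameters from the tetrahedra and the $e$ parameters from the edges correspond to the tetrahedral and edge solutions of \cite[Theorem 2.1]{kr}.

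\section{Dimension and boundary map for spun normal surface theory}

In this section we express $\CW$ and the boundary map in terms of the mismatch, and then read off the main theorem.

As in \cite{kr} and \cite{ti}, $\CW\subset\R^{3k}$ is the solution space of the $Q$--matching equations. To write these down, walk once around an edge of $\G$, labelling each tetrahedron so that the wedge is $AB$, with $A$ always at the same end, and so that we enter through $ABC$ and leave through $ABD$. The equation for this edge is
\[
\sum\,(q_{AD|BC}-q_{AC|BD})=0 ,
\]
summed over its wedges. The left side is exactly the sum of $m(q)$ around the end $A$, and it is the negative of the sum around the end $B$. Therefore
\begin{equation}\label{W}
\CW=\{q\in\R^{3k}: m(q)\in Z^1\}.
\end{equation}
We write $\CW_\Z=\CW\cap\Z^{3k}$. The \emph{boundary map} is
\[
\bd\colon\CW\to H^1(L;\R),\qquad \bd q=[m(q)],
\]
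and it takes $\CW_\Z$ into the lattice $H^1(L;\Z)$.

This is the map of \cite{kr}, written in cohomology. Indeed $m(q)$ is the sum of the boundary arcs of the quadrilaterals, each transversely oriented into its own tetrahedron. If $M$ is oriented, then so is $L$, and a transverse orientation of an arc gives an orientation. This turns $m(q)$ into the 1--cycle used in \cite[section 4]{kr}, up to an overall sign, and it induces Poincar\'e duality on $L$. If $M$ is non-orientable, the same description applies after pulling back to the orientable double cover.

\begin{thm}\label{main}
Let $M$ be the interior of a compact 3--manifold whose boundary consists of $c$ tori and Klein bottles, $c_0$ of them tori. Let $\G$ be an ideal triangulation of $M$ with $k$ tetrahedra, and hence $k$ edges. Then
\[
\dim\CW=2k+c_0,
\]
and $\bd\colon\CW\to H^1(L;\R)\cong\R^{c+c_0}$ is onto. The image of $\CW_\Z$ contains $2H^1(L;\Z)$, and so has finite index in $H^1(L;\Z)$.

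In particular, if the boundary consists of tori $T_1,\dots,T_c$, then $\dim\CW=2k+c$, the map $\bd\colon\CW\to\R^{2c}$ is onto, and $\bd(\CW_\Z)$ has finite index in $\bigoplus_i H_1(T_i;\Z)=\Z^{2c}$.
\end{thm}

\begin{proof}
Given $z\in Z^1$, use Theorem \ref{solve} to find $(t,q)$ with $m(t,q)=z$. By \eqref{split}, $m(q)=z-\delta t$. So $q\in\CW$ and $\bd q=[z]$, which shows that $\bd$ is onto. If $z$ is integral, we may take $2t$ and $2q$ integral, and then $2q\in\CW_\Z$ has boundary $2[z]$.

By \eqref{split} and \eqref{W}, $m^{-1}(Z^1)=C^0\oplus\CW$. Theorem \ref{solve} says that $m$ takes this space onto $Z^1$ with kernel of dimension $k+e$. Since $H^2(L;\R)$ has dimension $c_0$, the map $\delta\colon C^1\to C^2$ has rank $2e-c_0$, so $\dim Z^1=6k-2e+c_0$. Hence
\[
4k+\dim\CW=(k+e)+(6k-2e+c_0),
\]
and $\dim\CW=3k-e+c_0=2k+c_0$.
\end{proof}

\noindent\textbf{Remarks}\quad (1) The type of the boundary surfaces was used only to put $e=k$ and to find the rank of $H^1(L)$. For arbitrary closed boundary surfaces, $c_0$ of them orientable, the same proof gives the statements about the image of $\bd$, and Tillmann's formula $\dim\CW=3k-e+c_0$.

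(2) For a Klein bottle $K$, the target used in \cite{kr} is $H_1(T;\R)\cong H^1(T;\R)=\R^2$, where $T$ is the torus double covering $K$. Pulling back embeds $H^1(K;\R)$ in this plane as a line. By Theorem \ref{main}, the boundary classes at this cusp fill out exactly that line.

(3) Formula \eqref{W} also explains why $\CW$ is the space of formal spun normal surfaces. Such a surface consists of a vector $x\in\Z^{7k}$ and integer multiples of half-open annuli of triangles, whose boundary curves cancel $m(x)$. Each of these curves is a closed edge path in $L$, transversely oriented towards its annulus, so it defines a cocycle. Thus the quadrilateral part of $x$ lies in $\CW_\Z$. Conversely, such curves generate $H^1(L;\Z)$, and integer coboundaries are mismatches of triangles, so every point of $\CW_\Z$ arises in this way.

\section{The figure--8 knot space and the Gieseking manifold}

The proof of the main theorem is complete. In this section we keep track of parities in section 2, which gives the exact image of $\CW_\Z$, and we apply this to the two examples of \cite{kr}. For orientable $M$ the following result is obtained in \cite{ghhr} from the work of Neumann \cite{ne}.

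\begin{thm}\label{image}
A class $\alpha\in H^1(L;\Z)$ lies in $\bd(\CW_\Z)$ if and only if the Poincar\'e dual of its reduction mod $2$ maps to zero in $H_1(N;\Z_2)$.
\end{thm}

\begin{proof}
Let $z$ be an integer cocycle representing $\alpha$. By \eqref{split}, $\alpha\in\bd(\CW_\Z)$ if and only if $m(x)=z$ for some $x\in\Z^{7k}$.

Integer weights on a tetrahedron come from integer disk coordinates if and only if their sum around each face is even. This is necessary because an arc has two ends. Conversely, such weights form a 1--cocycle mod $2$ on the tetrahedron, hence a coboundary. So they agree mod $2$ with the weights of a sum of triangles, and the even remainder is realised as in section 2.

Fix an integer solution $w$ of \eqref{jump}. The others are the $w+n$, where $n$ is an integer function on the edges of $\G$. We must decide when some $w+n$ has all face sums even.

Let $P$ be the spine of $N$ dual to $\G$. The 2--cell dual to an edge is a union of squares, one for each wedge. The vertices of a square are the centres of the wedge, of its two adjacent faces and of its tetrahedron. Working mod $2$, we regard $w$ as a 2--chain made of squares, and $n$ as an arbitrary cellular 2--chain of $P$. The boundary of $w$ is $u+p$, where $u$ lies in the faces of $\G$ and $p$ lies in the 1--skeleton of $P$.

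In $p$, the segment from the centre of a tetrahedron to the centre of one of its faces has the corresponding face sum as coefficient. In $u$, by \eqref{jump}, the segment from the centre of a face $ABC$ to the centre of $AB$ has coefficient $z_A+z_B$. So $u$ is the result of pushing onto $P$ the mod $2$ cycle $\sum_a z(a)\,a$ of arcs in $L$, which is dual to $\alpha$. Hence $p$ is a cycle representing the image of this dual class in $H_1(P;\Z_2)=H_1(N;\Z_2)$. The image vanishes if and only if $p$ is the boundary of some $n$, that is, if and only if some $w+n$ has all face sums even.
\end{proof}

For the figure--8 knot space with its two ideal tetrahedra, Theorem \ref{main} gives $\dim\CW=5$. The group $H_1(N;\Z_2)=\Z_2$ is generated by the meridian, and the longitude is null-homologous. In meridian--longitude coordinates, $\bd(\CW_\Z)$ is therefore $2\Z\oplus\Z$. This was found in \cite[section 5]{kr} by tracing the boundary curves of the fundamental solutions. Theorem \ref{image} gives the same image for every ideal triangulation of every knot space in $S^3$.

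The Gieseking manifold has one tetrahedron and one cusp, a Klein bottle. Its single $Q$--matching equation, computed in \cite[section 5]{kr}, is $2q_1=q_2+q_3$. So $\dim\CW=2$, in agreement with Theorem \ref{main}, whereas $2k+c=3$. This manifold fibres over the circle with fibre a once-punctured torus. The generator of $H^1(L;\Z)=\Z$ is dual to the boundary of a fibre, which bounds in $N$. By Theorem \ref{image}, the boundary map takes $\CW_\Z$ onto $H^1(L;\Z)$.

\end{document}
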